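\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\RP{\mathbb{RP}}
\def\F{\mathcal{F}}
\def\sign{\operatorname{sign}}
\def\ind{\operatorname{ind}}
\def\ord{\operatorname{ord}}
\def\ev{\operatorname{ev}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{definition}{\textsc{Definition}}

\title[The configurations of two real quadrics]{Sign conditions of optimal degree for the configurations of two real projective quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the couples of proper quadrics of $\RP^{n-1}$ up to rigid isotopy, for all $n\ge3$ and all types of intersection. We describe the classes by sign conditions on polynomials of bidegree at most $(n(n-1),n(n-1))$ in the coefficients of the two forms, and show that this bound is optimal. The main tool is a Sturm theorem for an arbitrary number of polynomials.
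\end{abstract}

\maketitle

{\bf MSC2020:} 14P10, 14P25, 15A22.

\section{Introduction}

Two proper quadrics of $\RP^{n-1}$ have finitely many relative positions. We want to recognize these positions from the signs of polynomials in the coefficients of their equations, with degrees as low as possible. Such formulas can be specialized to any family of quadrics depending on parameters, and their degree governs the precision needed to evaluate them exactly.

For conics ($n=3$), Briand \cite{Briand} described the $20$ rigid isotopy classes of couples by polynomials of bidegree up to $(17,8)$; the classification itself goes back to Gudkov and Polotovskiy. He proposed the quadrics of $\RP^3$ as the next step. Petitjean \cite{Petitjean} lowered the bidegree for conics to $(6,6)$. In $\RP^3$, procedures are known that find the type of the intersection curve \cite{DLLP,TWMW} and the arrangement of two ellipsoids \cite{JTMW}. In higher dimension, the non-singular intersections of two quadrics are classified by the index function of their pencil, see \cite{Krasnov}.

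We solve the problem in every dimension, with no assumption on the intersection (Theorems \ref{main} and \ref{optimal}):
\begin{quote}
\emph{The rigid isotopy classes and the ambient isotopy classes of couples of proper quadrics of $\RP^{n-1}$ are described by polynomials of bidegree at most $(n(n-1),n(n-1))$. Neither of the two degrees can be lowered.}
\end{quote}
For $n=3$ this is Petitjean's bound. For proper non-empty quadric surfaces we find $142$ rigid isotopy classes, and the optimal bidegree is $(12,12)$.

The classification (section 2) follows rather directly from the canonical form of two quadratic forms. The difficulty is in the degree. One has to find the signs of many polynomials at each real root of the characteristic polynomial. The usual method of sign determination \cite{BKR,BPR} applies Sturm queries to products of these polynomials, with up to about $\log_2n$ factors. This multiplies the degrees, while our bound is already reached by the discriminant of the characteristic polynomial.

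In section 3 we avoid all products. We show that the subresultants of several polynomials, which Hong and Yang \cite{HY} introduced to compute greatest common divisors, also count the real roots that satisfy any prescribed strict sign condition (Theorem \ref{sturm}). To our knowledge this is new. The proof is an index count for a flow on a polyhedron, in the spirit of Morse's formula for vector fields on manifolds with boundary \cite{Morse}. Section 4 works out the cases of conics and quadric surfaces.

\subsection*{Generalities and notations}

Throughout, $n\ge3$, and $f,g$ are non-degenerate quadratic forms on $\R^n$, identified with their symmetric matrices. They define the \emph{proper} quadrics $[f]$ and $[g]$, whose real loci may be empty. Couples are ordered. We set
\[
T=f^{-1}g,\qquad \phi(t)=\det(tf-g)=a_nt^n+\dots+a_0 .
\]
Thus $a_0a_n\neq0$, and the roots of $\phi$ are the eigenvalues of $T$. The \emph{Jordan type} of an eigenvalue is the partition formed by the sizes of its Jordan blocks. The \emph{Segre symbol} is the multiset of the Jordan types of all the distinct complex eigenvalues.

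A polynomial has \emph{bidegree at most $(p,q)$} if its degree is at most $p$ in the entries of $f$ and at most $q$ in those of $g$. For instance, $a_k$ has bidegree $(k,n-k)$. We call a polynomial \emph{admissible} if it has bidegree at most $(n(n-1),n(n-1))$. Signs take the three values $-1,0,1$.

Two couples are \emph{ambient isotopic} if an isotopy of $\RP^{n-1}$ carries the two real loci of the first onto those of the second.

\section{Classification}

\subsection{Rigid isotopy}

\begin{definition}
A \emph{rigid isotopy} is a path of couples of distinct proper quadrics along which the Segre symbol is constant.
\end{definition}

For $n=3$, the Segre symbols $[111]$, $[21]$, $[(11)1]$, $[3]$, $[(21)]$ correspond to the intersection multiplicities $1111$, $211$, $22$, $31$, $4$. So this is the notion used in \cite{Briand}.

\subsection{The symbol of a couple of forms}

We use the classical canonical form \cite{Uhlig,LR}. Let $Z_m$ be the $m\times m$ matrix with ones on the antidiagonal and zeros elsewhere. In a suitable basis, $T$ is in real Jordan form and $f$ is block diagonal. The block of $f$ is $\varepsilon Z_m$, with $\varepsilon=\pm1$, for a Jordan block of size $m$ with a real eigenvalue. It is $Z_{2m}$ for two conjugate non-real blocks of size $m$. The multiset of the pairs $(m,\varepsilon)$ at a real eigenvalue does not depend on the basis. We call it the \emph{signed type} of this eigenvalue.

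Say that $(f,g)$ is \emph{even} if all its Jordan blocks with real eigenvalue have even size. This forces $n$ to be even. Even couples have one more invariant. Let $d_1\ge\dots\ge d_p$ be the degrees of the invariant factors of $T$, and put
\[
K(v_1,\dots,v_p)=\det(v_1,Tv_1,\dots,T^{d_1-1}v_1,\ \dots,\ v_p,\dots,T^{d_p-1}v_p).
\]

\begin{lemma}\label{orientation}
If $(f,g)$ is even, then $K$ is not identically zero and does not change sign.
\end{lemma}

\begin{proof}
Call $v=(v_1,\dots,v_p)$ \emph{adapted} if $\R^n=\bigoplus\R[T]v_j$ and the annihilator of $v_j$ is the $j$-th invariant factor. Adapted systems exist, and $K$ does not vanish on them.

Suppose $K(v)\ne0$. Then $\R[T]v_1$ has the maximal dimension $d_1$, so it has a $T$-stable complement. Projecting $v_2,\dots,v_p$ onto this complement does not change $K(v)$. By induction, we may assume that $v$ is adapted.

Two adapted systems differ by an automorphism $U$ commuting with $T$, and $K(Uv)=\det U\cdot K(v)$. The non-real eigenvalues contribute to $\det U$ by pairs of conjugate factors. A real eigenvalue $\lambda$ contributes $\prod_m\delta_m^m$, where $m$ runs over its block sizes and $\delta_m$ is the determinant of $U$ on
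\[
(\ker N\cap\operatorname{im}N^{m-1})/(\ker N\cap\operatorname{im}N^{m}),\qquad N=T-\lambda .
\]
All these $m$ are even, so $\det U>0$.
\end{proof}

We call the sign of $K$ the \emph{orientation} of the even couple. A linear change of coordinates multiplies it by the sign of its determinant.

\begin{definition}
The \emph{symbol} of $(f,g)$ consists of:
\begin{itemize}
\item the list of the real eigenvalues in increasing order, each replaced by its sign and its signed type;
\item the multiset of the Jordan types of the eigenvalues in the upper half-plane;
\item the orientation, if the couple is even.
\end{itemize}
\end{definition}

By the canonical form, all such data of total size $n$ occur.

The four \emph{sign changes} $(f,g)\mapsto(\pm f,\pm g)$ act on symbols. Passing to $(-f,-g)$ changes each $\varepsilon$ into $-\varepsilon$. Passing to $(f,-g)$ changes $T$ into $-T$. This reverses the list and the signs of the eigenvalues, and changes $(m,\varepsilon)$ into $(m,(-1)^{m-1}\varepsilon)$. For an even couple all $d_j$ are even, so it also multiplies the orientation by $(-1)^{\sum\binom{d_j}2}=(-1)^{n/2}$.

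\subsection{Rigid isotopy classification for couples}

\begin{theorem}\label{classification}
Two couples of distinct proper quadrics are rigidly isotopic if and only if the symbols of their equations agree up to a sign change.
\end{theorem}

\begin{proof}
Lift a rigid isotopy to a path of couples of forms. The number of distinct eigenvalues is constant. Hence the eigenvalues move continuously without colliding, the real ones stay real and non-zero, and the generalized eigenspaces vary continuously. The rank of $(T-\lambda)^k$ on the generalized eigenspace of $\lambda$ is lower semicontinuous, and its sum over $\lambda$ is constant. So each of these ranks is constant.

For real $\lambda$, the form $f((T-\lambda)^kx,x)$ on this space therefore has a constant signature $\rho_k$ (positive minus negative index). The sum of the signs $\varepsilon$ of the blocks of size $m$ is $\rho_{m-1}-\rho_{m+1}$. Thus the signed types are constant. So is the orientation, by continuity of $K$.

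Conversely, consider two couples of forms with the same symbol. Keep the first one in a canonical basis, and move its eigenvalues to those of the second, smoothly and without collision. This is possible because the real eigenvalues have the same order and signs, and the configuration spaces of the half-plane are connected. The two couples now differ by an element of $GL(n,\R)$. In the even case its determinant is positive, since the orientations agree. Otherwise we can make it positive by composing with the automorphism that is $-1$ on a real block of odd size and $1$ on the other blocks. It remains to join this element to the identity.
\end{proof}

\subsection{Ambient isotopy}

\begin{theorem}\label{ambient}
Rigidly isotopic couples are ambient isotopic, by a smooth isotopy.
\end{theorem}

\begin{proof}
By the previous proof, it suffices to treat a smooth path $(f,g_s)$ in canonical form in which only the eigenvalues move. We need a vector field $\partial_s+\xi$ on $\RP^{n-1}\times[0,1]$, with $\xi$ tangent to the first factor, that is tangent to $\{f=0\}$ and to $\{g_s=0\}$. By a partition of unity, this is a local problem. We may solve it in $\R^n\setminus\{0\}$, because the radial field is tangent to both cones.

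The implicit function theorem gives a solution except at a common point $x$ where $df$ and $dg_s$ are proportional. Such an $x$ is an eigenvector for a real eigenvalue $\lambda(s)$. Let $y$ be the canonical coordinates on its generalized eigenspace, and $z$ the other ones. Then
\[
f=f_1(y)+f_2(z),\qquad g_s=\lambda(s)f+h,\qquad h=h_1(y)+h_2(s,z).
\]
Here $h_2$ is non-degenerate in $z$, and $z$ and $dh_1$ vanish at $x$.

Choose a direction $w$ in the $y$-space with $\partial_wf(x)\ne0$. The fields
\[
\xi_i=\partial_{z_i}-\frac{\partial_{z_i}f}{\partial_wf}\,\partial_w
\]
annihilate $f$. The vector $(\xi_ih)_i$ is the product of $z$ by the matrix
$\operatorname{Hess}h_2-(\partial_wh_1/\partial_wf)\operatorname{Hess}f_2$, which is invertible near $x$. Since $\partial_sh$ is a quadratic form in $z$, some combination $\xi$ of the $\xi_i$ with smooth coefficients satisfies $(\partial_s+\xi)h=0$. Then $(\partial_s+\xi)g_s=\lambda'(s)f$. Take a local field $\zeta$ on $\R^n$, depending on $s$, with $\zeta g_s=1$. The field $\partial_s+\xi-\lambda'(s)f\zeta$ annihilates $g_s$ and is tangent to $\{f=0\}$.
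\end{proof}

\section{Characterizing the classes by sign conditions}

We say that a piece of data attached to $(f,g)$ is \emph{determined} if it is a function of the signs at $(f,g)$ of a fixed finite family of admissible polynomials. We will show that the symbol is determined.

\subsection{Preliminaries}

\subsubsection{Subresultants of several polynomials}

Let $\psi\in\R[t]$ have degree $n$, let $A=\R[t]/(\psi)$, and let $u_1,\dots,u_r\in\R[t]$. For $\alpha\in\N^r$ with $|\alpha|=\sum\alpha_j=n$, let $\tau_\alpha$ be the determinant of the family
\[
u_1,\ tu_1,\ \dots,\ t^{\alpha_1-1}u_1,\quad\dots,\quad u_r,\ tu_r,\ \dots,\ t^{\alpha_r-1}u_r
\]
in the basis $1,t,\dots,t^{n-1}$ of $A$. Up to normalization, these are the subresultants of \cite{HY}. The next lemma is a part of the theorem on greatest common divisors proved there.

\begin{lemma}\label{gcd}
Form the determinants $\tau_\alpha$ for the family $u_0=1,u_1,\dots,u_r$. The degree of $\gcd(\psi,u_1,\dots,u_r)$ is the least $\alpha_0$ for which some $\tau_\alpha$ is non-zero.
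\end{lemma}

\begin{proof}
Let $d$ be this degree and $I_j=u_1A+\dots+u_jA$. As $\dim I_r=n-d$, we have $\tau_\alpha=0$ when $\alpha_0<d$. Now take $\alpha_0=d$ and $\alpha_j=\dim I_j/I_{j-1}$. The modules $A/I_r$ and $I_j/I_{j-1}$ are cyclic, generated by $1$ and $u_j$. So $\tau_\alpha\ne0$.
\end{proof}

\subsubsection{A Sturm theorem for several polynomials}

Let $\psi_0$ be the monic multiple of $\psi$. For a real root $\lambda$, put
\[
\ind(\lambda)=\tfrac12\bigl(\sign\psi_0(\lambda^+)-\sign\psi_0(\lambda^-)\bigr).
\]
This is $\pm1$ if the multiplicity is odd, and $0$ if it is even. Fix $\sigma\in\{-1,1\}^r$. For $\beta\in\N^r$, consider the convex cone
\[
C_\beta=\{L\in A^*:\ L(t^iu_j)=0\text{ for }i<\beta_j,\ \ \sigma_jL(t^{\beta_j}u_j)>0,\ \ j=1,\dots,r\}.
\]

\begin{theorem}\label{sturm}
Suppose that $\tau_\alpha\neq0$ for all $\alpha$ with $|\alpha|=n$. Let $\Lambda$ be the set of real roots $\lambda$ of $\psi$ such that $(\sign u_j(\lambda))_j=\pm\sigma$. Then
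\begin{equation}\label{formula}
\sum_{\lambda\in\Lambda}\ind(\lambda)=\sum_{|\beta|<n,\ C_\beta\ne\emptyset}(-1)^{n-1-|\beta|}.
\end{equation}
The right-hand side depends only on $\sigma$ and on the signs of the $\tau_\alpha$.
\end{theorem}

For $r=2$, this amounts to the computation of a Cauchy index from the signs of the principal subresultant coefficients.

We will use the Euler characteristic $\chi$ of globally subanalytic sets, which form an o-minimal structure (see \cite{vdD86} and \cite[Ch.~4]{vdD}). It is additive, multiplicative, and invariant under definable bijections. It takes the value $(-1)^k$ on an open $k$-cell. If all the fibres of a definable map on $X$ have $\chi=0$, then $\chi(X)=0$.

\begin{proof}
\emph{Step 1: the signs of the $\tau_\alpha$ decide whether $C_\beta$ is empty.}
Let $l=n-|\beta|\ge1$. The equations of $C_\beta$ define a space of dimension $l$. Consider on it the linear forms $w_j:L\mapsto L(t^{\beta_j}u_j)$. Any $l$ or fewer of them are independent. For a set $J$ of $l$ indices, the determinant of $(w_j)_{j\in J}$ is $\tau_{\beta+\mathbf 1_J}$, up to a known sign and a factor independent of $J$.

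If $r\le l$, then $C_\beta\neq\emptyset$. If $r>l$, the theorems of Gordan and Carath\'eodory show that $C_\beta$ is empty exactly when $l+1$ of the forms $\sigma_jw_j$ satisfy a linear relation with positive coefficients. By Cramer's rule, this is read from the signs of the $\tau_{\beta+\mathbf 1_J}$.

\emph{Step 2: a flow.}
The determinant $\tau_\alpha$ with $\alpha_j=n$ is the norm of $u_j$, so no $u_j$ vanishes at a root of $\psi$. With Step 1, this shows that both sides of \eqref{formula} are unchanged by a small perturbation of $\psi$. We may thus assume that the roots are simple, and that no real root is the real part of a non-real root.

Let $S$ be the sphere of the half-lines of $A^*$. It carries the analytic flow $\Phi_s$ defined by $(\Phi_sL)(u)=L(e^{st}u)$. The fixed points are the half-lines of $\pm\ev_\lambda$, where $\ev_\lambda$ is the evaluation at a real root $\lambda$. Set
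\begin{align*}
P&=\{L\in S:\ \sigma_jL(u_j)>0\text{ for all }j\},\\
P^+&=\{L\in S:\ \Phi_sL\in P\text{ for all small }s>0\}.
\end{align*}
Then $P\subset P^+\subset\overline P$. The fixed points in $\overline P$ lie in $P$, and there is exactly one for each $\lambda\in\Lambda$.

For $L\ne0$, let $\beta_j$ be the order at $s=0$ of the function $s\mapsto L(e^{st}u_j)$. Then $L$ vanishes on the $t^iu_j$ with $i<\beta_j$. It cannot vanish on a basis, so $|\beta|<n$. Therefore $P^+$ is the disjoint union of the images in $S$ of the cones $C_\beta$ with $|\beta|<n$. Each non-empty image is an open cell of dimension $n-1-|\beta|$. So the right-hand side of \eqref{formula} is $\chi(P^+)$.

\emph{Step 3: away from the fixed points.}
Call a subanalytic set $X\subset S$ \emph{stable} if, for every $L\in S$, the function $s\mapsto\mathbf 1_X(\Phi_sL)$ is constant on some interval $[0,s_0)$. Stable sets form a Boolean algebra. The set $P^+$ is stable, because each function $L(e^{st}u_j)$ has a constant non-zero sign for small $s>0$.

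We claim that $\chi(X)=0$ if $X$ is stable and $\overline X$ contains no fixed point. Near a point of $\overline X$, take an analytic chart in which the flow translates the first coordinate. In it take a relatively compact box $[-\delta,\delta)\times Q$, with $Q$ an open cube. This box is a stable neighbourhood of the point. Finitely many boxes cover $\overline X$. Taking differences, we split $X$ into finitely many stable sets, each contained in a box. Project such a set to $Q$. Each fibre is a finite disjoint union of intervals $[a,b)$, and $\chi([a,b))=0$. The claim follows.

\emph{Step 4: near the fixed points.}
Consider the fixed point in $P$ attached to $\lambda\in\Lambda$. In the affine chart centred at this point and parallel to the other eigenspaces, the flow is linear. Its exponents are the $\mu-\lambda$, for the other roots $\mu$. The chart is thus a product of invariant lines and planes. On each of them the flow contracts or expands, and it also rotates the planes.

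Take a small closed ball in each contracting factor, and a small open ball in each expanding factor. Their product $B_\lambda\subset P$ is a stable neighbourhood of the fixed point. Closed balls and open discs have $\chi=1$, and open intervals have $\chi=-1$. Hence
\[
\chi(B_\lambda)=(-1)^{\#\{\text{real roots }\mu>\lambda\}}=\ind(\lambda).
\]
Choose the $B_\lambda$ disjoint, and apply Step 3 to $P^+\setminus\bigcup B_\lambda$. This gives $\chi(P^+)=\sum_{\lambda\in\Lambda}\ind(\lambda)$.
\end{proof}

\subsubsection{The degree of the subresultants}

We use two real vector spaces of polynomials $\sum c_kt^k$, whose coefficients $c_k$ are polynomials in the entries of $f$ and $g$.
\begin{itemize}
\item $\F_1$: the degree in $t$ is at most $n$, each $c_k$ has bidegree at most $(k,n-k)$, and moreover $c_0\in\R a_0$ and $c_n\in\R a_n$.
\item $\F_2$: the degree in $t$ is at most $n-1$, and each $c_k$ has bidegree at most $(k,n-1-k)$.
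\end{itemize}
Both spaces are stable under $u\mapsto t^ju^{(j)}$. The first contains $\phi$, $(t\phi)'$ and $a_0,t,\dots,t^{n-1}$. The second contains $1,t,\dots,t^{n-1}$ and all the minors of $tf-g$ of size less than $n$.

\begin{lemma}\label{degree}
Let $\psi$ be $\phi$ or $(t\phi)'$, and let each $u_j$ belong to $\F_1$ or to $\F_2$. Put $m=\max\alpha_j$. Then $a_n^{m-1}\tau_\alpha$ is an admissible polynomial, or $a_0$ times an admissible polynomial.
\end{lemma}

\begin{proof}
Write the coefficients of the $t^iu_j$ ($i<\alpha_j$) and of the $t^i\psi$ ($i<m$) as the rows of a square matrix of size $n+m$. Its determinant $W$ is a non-zero rational constant times $a_n^m\tau_\alpha$. Let $\nu$ be the number of rows that come from $\F_2$, and put $D=\binom n2$ and $b=\sum\binom{\alpha_j}2$.

The entry in the row of $t^iu$ and the column of $t^k$ has bidegree at most $(k-i,\,n-k+i)$. The second degree is one less if $u\in\F_2$. The sum of all the $k$ minus the sum of all the $i$ is
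\[
\binom{n+m}2-\binom m2-b=D+nm-b .
\]
So $W$ has bidegree at most $(D+nm-b,\ n^2-(D-b)-\nu)$.

The column of $t^{n+m-1}$ is divisible by $a_n$. As $b\ge\binom m2$ and $m\le n$, the degree of $W/a_n$ in $f$ is at most
\[
D+n(m-1)-\binom m2=D+\frac{(m-1)(2n-m)}2\le 2D .
\]
For the degree in $g$, note that $D-b=\sum_{j<k}\alpha_j\alpha_k\ge0$. There are three cases.
\begin{itemize}
\item If $\nu=0$, the column of $t^0$ is divisible by $a_0$. The polynomial $W/(a_0a_n)$ has degree at most $n^2-n$ in $g$.
\item If $\nu>0$ and $m=n$, then $\nu=n$, and $W$ has degree at most $n^2-n$ in $g$.
\item If $\nu>0$ and $m<n$, then $D-b\ge m(n-m)\ge n-1$, and the same bound holds.\qedhere
\end{itemize}
\end{proof}

Since $a_0$ and $a_n$ are admissible, the sign of each such $\tau_\alpha$ is determined.

\subsection{Locating the real eigenvalues}

We recall Thom's lemma \cite[Ch.~2]{BPR}. Distinct real roots of a polynomial give distinct sign vectors to the family of its derivatives, and the order of the roots can be read from these vectors.

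\begin{proposition}\label{signs}
Let $u_1,\dots,u_r\in\F_1\cup\F_2$, and let $\lambda_1<\dots<\lambda_k$ be the distinct real roots of $\phi$. The list of the vectors $(\sign u_j(\lambda_i))_{j}$, for $i=1,\dots,k$, is determined.
\end{proposition}

\begin{proof}
Enlarge the family so that it contains $1$, $t$, and all the $t^j\psi^{(j)}$, $0\le j\le n$, for both $\psi=\phi$ and $\psi=(t\phi)'$. Assign each member to one of the two spaces. Fix one of the two polynomials $\psi$. Its roots are non-zero, so by Thom's lemma its real roots have distinct sign vectors.

We perturb the family in order to apply Theorem \ref{sturm}. Put $z=a_0$ for a member $u$ of $\F_1$, and $z=1$ for a member of $\F_2$. Replace $u$ by the two polynomials
\[
u\pm\eta z+\eta_0z+\eta_1t+\dots+\eta_{n-1}t^{n-1}.
\]
The parameter $\eta$ is common to all the new polynomials, and each of them has its own parameters $\eta_0,\dots,\eta_{n-1}$. They lie in the same space as $u$. By Lemma \ref{degree}, each $\tau_\alpha$ of the new family is, up to powers of $a_0$ and $a_n$, a polynomial in the parameters with admissible coefficients.

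Fix $(f,g)$. This polynomial in the parameters is not zero. Indeed, the new polynomials run independently through all of $A$, and $\tau_\alpha=1$ when the $j$-th one equals $t^{\alpha_1+\dots+\alpha_{j-1}}$ for each $j$. Order the parameters, with $\eta$ first, and give each a positive value sufficiently small with respect to the previous ones. Then all the $\tau_\alpha$ are non-zero. The sign of each is given by its first non-zero coefficient in a fixed lexicographic order, so it is determined.

At a real root $\lambda$ of $\psi$, the two polynomials replacing $u$ have the sign of $u(\lambda)$ if $u(\lambda)\ne0$. If $u(\lambda)=0$, they have the signs of $z$ and $-z$. So the new sign vector of $\lambda$ is equivalent to the old one. The polynomials replacing $1$ are positive at $\lambda$, which removes the ambiguity between $\sigma$ and $-\sigma$. Each sum in Theorem \ref{sturm} therefore has at most one term. It follows that the set of sign vectors of the real roots of $\psi$ of odd multiplicity is determined.

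A root of $\phi$ of even multiplicity is non-zero, so it is a root of odd multiplicity of $(t\phi)'=\phi+t\phi'$. Take the vectors found for both choices of $\psi$, and keep those in which $\phi$ has sign $0$. They are the sign vectors of all the real roots of $\phi$, and Thom's lemma orders them.
\end{proof}

\subsection{Finding the signed types}

The eigenvalues of the symmetric matrix $tf-g$ can be arranged into real analytic functions $\mu_1(t),\dots,\mu_n(t)$. At a real root $\lambda$ of $\phi$, write
\[
\mu_i(t)=c_i(t-\lambda)^{m_i}+\text{higher terms},\qquad c_i\ne0 .
\]
By a theorem of Gohberg, Lancaster and Rodman \cite[Ch.~5]{GLR}, \emph{the pairs $(m_i,\sign c_i)$ with $m_i>0$ form the signed type of $\lambda$}. These curves are also used in \cite{TWMW}. As in \cite{Briand}, we work with their elementary symmetric functions $e_0=1,e_1,\dots,e_n=\phi$. The polynomial $e_k$ is the sum of the principal minors of size $k$ of $tf-g$.

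\begin{proposition}\label{real}
The ordered list of the signs and signed types of the real eigenvalues is determined.
\end{proposition}

\begin{proof}
Apply Proposition \ref{signs} to $t$ and all the $t^je_k^{(j)}$. For each real root $\lambda$, in order, we obtain its sign, the orders $\ord_\lambda e_k$, and the sign of the first non-zero Taylor coefficient of each $e_k$ at $\lambda$.

Number the $\mu_i$ so that $m_1\le\dots\le m_n$. Then $\ord_\lambda e_k\ge m_1+\dots+m_k$, with equality if $k=0$, $k=n$ or $m_k<m_{k+1}$. Hence the $m_i$ are the slopes of the lower convex hull of the points $(k,\ord_\lambda e_k)$.

Let $m_{p+1}=\dots=m_q$ be a maximal run of equal slopes. For $p\le k\le q$, the coefficient of $(t-\lambda)^{m_1+\dots+m_k}$ in $e_k$ is the coefficient of $s^{k-p}$ in
\[
c_1\cdots c_p\prod_{i=p+1}^q(1+c_is).
\]
So we know the signs of all the coefficients of this polynomial in $s$. Its roots are real, and Descartes' law of signs gives the exact number of negative $c_i$ in the run.
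\end{proof}

\subsection{The non-real eigenvalues}

\begin{proposition}\label{complex}
The multiset of the Jordan types of the eigenvalues in the upper half-plane is determined.
\end{proposition}

\begin{proof}
For a complex eigenvalue $\lambda$ and $0\le k<n$, let $o_k(\lambda)$ be the least order at $\lambda$ of a minor of size $n-k$ of $tf-g$. It is the sum of the sizes of the Jordan blocks of $\lambda$, the $k$ largest being omitted. So the $o_k(\lambda)$ encode the Jordan type.

Let $I\subset\{0,\dots,n-1\}$ contain $0$, and let $i\in\{0,\dots,n\}^I$. Consider the polynomials $t^jq^{(j)}$, where $k\in I$, $q$ is a minor of size $n-k$, and $0\le j\le i_k$. They include $\phi$, and their greatest common divisor has degree
\[
G(i)=\sum_\lambda\ \min_{k\in I}\ \max(o_k(\lambda)-i_k,\,0).
\]
This number is determined, by Lemmas \ref{gcd} and \ref{degree}. For $i\in\{0,\dots,n-1\}^I$, the difference $G(i)-G(i+(1,\dots,1))$ counts the distinct eigenvalues with $o_k(\lambda)>i_k$ for all $k\in I$. By inclusion and exclusion, we obtain the number of eigenvalues of each Jordan type. Subtract the real ones, given by Proposition \ref{real}, and divide by two.
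\end{proof}

\subsection{Which orientation?}

\begin{proposition}\label{chirality}
The orientation of an even couple is determined.
\end{proposition}

\begin{proof}
Propositions \ref{real} and \ref{complex} tell whether the couple is even, and give $d_1,\dots,d_p$. Write the adjugate matrix of $tf-g$ as $\sum_{i=0}^{n-1}M_it^{n-1-i}$. The entries of $M_i$ have bidegree $(n-1-i,i)$, and
\[
M_i=(a_nT^i+a_{n-1}T^{i-1}+\dots+a_{n-i})f^{-1}.
\]
By column operations,
\[
\det(M_0w_1,\dots,M_{d_1-1}w_1,\ \dots,\ M_0w_p,\dots,M_{d_p-1}w_p)
\]
equals $a_n^nK(f^{-1}w_1,\dots,f^{-1}w_p)$. As a polynomial in the coordinates of the $w_j$, this determinant has admissible coefficients. By Lemma \ref{orientation}, it is not zero and does not change sign. Its sign is then that of its leading coefficient in lexicographic order. This is the orientation, since $n$ is even.
\end{proof}

\subsection{Recapitulation}

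\begin{theorem}\label{main}
For every $n\ge3$ there is a finite family of polynomials with integer coefficients, of bidegree at most $(n(n-1),n(n-1))$, with the following property. Among the couples of non-proportional non-degenerate forms, each rigid isotopy class and each ambient isotopy class is defined by a Boolean combination of sign conditions on this family.
\end{theorem}

\begin{proof}
Take $a_0$, $a_n$, and the admissible polynomials used in Propositions \ref{real}, \ref{complex} and \ref{chirality}, with their denominators cleared. Their signs give, in turn, the real part of the symbol, its non-real part, and the orientation. By Theorem \ref{classification}, the symbol gives the rigid isotopy class. By Theorem \ref{ambient}, each ambient isotopy class is a union of rigid isotopy classes.
\end{proof}

\subsection{The bound is optimal}

Let $\Delta$ be the discriminant of $\phi$, classically called the tact invariant. It has degree $2n-2$ and weight $n(n-1)$ in the $a_k$, so its bidegree is exactly $(n(n-1),n(n-1))$.

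\begin{theorem}\label{optimal}
Suppose that the signs of a finite family of real polynomials decide whether two distinct, proper, non-empty quadrics have a common real point. Then the family contains a non-zero multiple of $\Delta$. In particular, neither degree in Theorem \ref{main} can be lowered, for rigid or for ambient isotopy.
\end{theorem}

\begin{proof}
Over $\C$, and for $\det f\ne0$, the polynomial $\phi$ has a multiple root exactly when $(\lambda f-g)x=0$ and $f(x,x)=0$ for some $\lambda$ and some $x\ne0$. For fixed $\lambda$ and $[x]$, these are $n+1$ independent linear conditions on $(f,g)$. So the set of these couples is irreducible. Diagonal examples show that $\det f$ does not divide $\Delta$. Hence $\Delta$ is a constant times a power of an irreducible polynomial.

Take distinct $c_3,\dots,c_n>0$, and put
\[
f_0=2x_1x_2+\sum_{i\ge3}x_i^2,\qquad g_s=f_0+sx_1^2+x_2^2+\sum_{i\ge3}c_ix_i^2 .
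\]
Then $\phi=(s-(t-1)^2)\prod(t-1-c_i)$, so $\Delta$ has a simple zero at $s=0$. Therefore $\Delta$ is irreducible. Near $(f_0,g_0)$ it defines a smooth real hypersurface $H$, which is Zariski dense in $\{\Delta=0\}$.

At a point of $H$, the eigenvector of the double root is a real common point of the two quadrics. On one side of $H$, the double root splits into two real roots. For $t$ between them, $g-tf$ has positive determinant and at least $n-1$ positive eigenvalues. It is thus positive definite, and the quadrics are disjoint.

If the family contained no non-zero multiple of $\Delta$, then at some point of $H$ none of its non-zero members would vanish. All the signs would be constant near this point, which is a contradiction.
\end{proof}

\section{Examples}

\subsection{Conics and quadric surfaces}

We count the classes of couples of distinct, proper, \emph{non-empty} quadrics, first ignoring orientations. The signed types are counted by $\theta(x)-1$, where $\theta(x)=\prod_{m\ge1}(1-x^m)^{-2}$. Lists of signed types are counted by
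\[
w(x)=\frac1{2-\theta(x)}=1+2x+9x^2+38x^3+161x^4+\cdots .
\]
A symbol has one list for the negative eigenvalues, one for the positive eigenvalues, and a non-real part. So the symbols are counted by
\[
w(x)^2(1+x^2+3x^4+\cdots)=1+4x+23x^2+116x^3+580x^4+\cdots .
\]
The symbols with $f$ positive definite are the couples of compositions of total size $n$. There are $12$ of them for $n=3$ and $28$ for $n=4$. Both forms are definite for $4\cdot2^{n-1}$ symbols. Finally, $2(n-1)$ symbols come from proportional indefinite forms.

For $n=3$, there remain $116-(48-16)-4=80$ symbols. The sign changes act freely on them, and we recover the $20$ classes of \cite{Briand}.

For $n=4$, there remain $580-(112-32)-6=494$ symbols. Among them, $22+4+3=29$ are even, according to whether the non-real part has size $0$, $2$ or $4$. With orientations, this makes $523$ symbols.

The change $(-f,-g)$ fixes the symbols in which the two signs are balanced for each real eigenvalue and each block size. There are $12$ of them, and $2$ come from proportional forms. Each of the changes $(f,-g)$ and $(-f,g)$ fixes $9+2+3=14$ symbols, and $4$ of these involve a definite form. In all three cases, $5$ of the remaining $10$ symbols are even, and the orientation is preserved. Burnside's lemma gives
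\[
\tfrac14(523+3\cdot15)=142
\]
rigid isotopy classes in $\RP^3$. They are described by polynomials of bidegree at most $(12,12)$.

\subsection{Mirror images}

Among these $142$ classes, $(29+15)/4=11$ pairs are exchanged by a reflection of $\RP^3$. For example, take the two hyperboloids
\[
f=2x_1x_2+2x_3x_4,\qquad g=x_2^2-x_1^2+2x_4^2-2x_3^2 .
\]
The eigenvalues are $\pm\sqrt{-1}$ and $\pm2\sqrt{-1}$, so the couple is even. It is not rigidly isotopic to its mirror image. No data invariant under $GL(4,\R)$, such as the signature function of the pencil, can separate the two. This cannot happen for conics, since $PGL(3,\R)$ is connected.

\section{Final remarks}

We have optimized the degree of the polynomials and not their number, which is large. For conics, the short lists of \cite{Briand,Petitjean} remain preferable in practice.

We have not treated degenerate quadrics. Nor have we listed which rigid isotopy classes merge under ambient isotopy; Theorems \ref{main} and \ref{optimal} hold for ambient isotopy without this list.

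Theorem \ref{sturm} does not involve quadrics. It applies to any problem of sign determination at the real roots of a polynomial depending on parameters.

\end{document}
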